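\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[UKenglish]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator\real{Re}
\DeclareMathOperator\spn{span}
\newcommand\rd{\mathrm{d}}
\newcommand\cD{\mathcal{D}}
\newcommand\NN{\mathbb{N}}
\newcommand\CC{\mathbb{C}}
\numberwithin{equation}{section}

\begin{document}

\title{Analytic Fragmentation Semigroups \\[0.3ex] from Finite Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kerr, Lamb and Langer proved that every discrete fragmentation system is governed
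by an analytic, substochastic semigroup on a suitable weighted $\ell^1$ space.
We give a short proof that uses neither a perturbation theorem nor a generation theorem.
A column-sum estimate shows that the exponentials of the truncated fragmentation
matrices are contractions for all complex times in a fixed sector, and the semigroup
is their common continuous extension.  The same construction proves the generation,
invariance and long-term convergence theorems of these authors in full.
It also provides an explicit angle of analyticity, which is shown to be best possible.
\end{abstract}

\section{Introduction}\label{sec:intro}

The degradation of a polymer is a standard example of a process in which clusters
of identical units repeatedly split into smaller ones; see \cite{ZM}.
If $u_n(t)$ denotes the density at time $t$ of clusters containing $n$ units,
then such a process is modelled by
\begin{equation}\label{system}
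  u_n'(t)=-a_nu_n(t)+\sum_{j=n+1}^\infty a_jb_{n,j}u_j(t), \quad t>0;
  \qquad u_n(0)=\mathring u_n, \qquad n\in\NN.
\end{equation}
Here a cluster of size $j$ breaks up at rate $a_j$ and leaves behind, on average,
$b_{n,j}$ clusters of size $n$.  The following hypothesis is in force throughout.

\begin{assumption}\label{ass:coeff}
The numbers $a_n$ and $b_{n,j}$, $n,j\in\NN$, are non-negative,
and $b_{n,j}=0$ unless $n<j$.
\end{assumption}

Some statements concern systems that create no mass, that is,
\begin{equation}\label{nogain}
  \sum_{n=1}^{j-1}nb_{n,j}\le j, \qquad j\ge2,
\end{equation}
or systems that conserve mass, that is,
\begin{equation}\label{conserve}
  a_1=0 \qquad\text{and}\qquad \sum_{n=1}^{j-1}nb_{n,j}=j, \quad j\ge2.
\end{equation}
Neither condition is assumed unless it is mentioned.

A \emph{weight} is a sequence $w=(w_n)_{n=1}^\infty$ of positive numbers, and
$\ell^1_w$ is the Banach space of complex sequences $f$ with
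$\|f\|_w\coloneqq\sum_{n=1}^\infty w_n|f_n|<\infty$.
When $w_n\ge n$ for all $n$, the total mass $M_1(f)\coloneqq\sum_{n=1}^\infty nf_n$
is a bounded functional on this space.
The two terms on the right-hand side of \eqref{system} define operators
\[
  (Af)_n=-a_nf_n, \qquad (Bf)_n=\sum_{j=n+1}^\infty a_jb_{n,j}f_j,
\]
each of which is given its maximal domain in $\ell^1_w$.

The central result of Kerr, Lamb and Langer \cite[Theorems~5.2 and 5.5]{KLL} is that,
whatever the coefficients, $w$ can be chosen so that $A+B$ generates an analytic,
substochastic semigroup on $\ell^1_w$.  For a larger class of weights they show that
$\overline{A+B}$ generates a substochastic semigroup \cite[Theorem~3.4]{KLL}.
These theorems extend results in \cite{MSL,B12} for the weights $w_n=n^p$,
and they underlie the treatment of coagulation in \cite{KL}.
The proofs in \cite{KLL} rest on three perturbation results.  The Thieme--Voigt theorem
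\cite[Theorem~2.7]{TV} deals with $\overline{A+B}$, a theorem of Miyadera type
\cite[Theorem~A.2]{TV} deals with $A+B$, and the Arendt--Rhandi theorem \cite{AR}
gives analyticity.  Banasiak \cite{B20} likewise combines the Miyadera--Voigt and
Arendt--Rhandi theorems for the continuous-size equation.
Another standard route to analyticity is to expand the resolvent of $A+B$ in a
Neumann series; compare the non-autonomous theory in \cite{KLL24}.
That route needs the generation theorem for sectorial operators and further arguments
for positivity and contractivity, and the series need not converge in norm for the
larger class of weights.

We replace these tools by one inequality for finite matrices, \eqref{key} below.
Clusters never grow, so a finitely supported initial state evolves by a matrix
exponential, which is an entire function of time.  The inequality bounds this function
on a sector that does not depend on the size of the matrix.  Every orbit of the semigroup is
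then a uniform limit of entire functions, from which it inherits the required properties.

The ingredients are classical.  Truncation is a long-established way of solving
coagulation--fragmentation systems; see Ball and Carr \cite{BC}.
The triangular form of the fragmentation semigroup and its finite-dimensional invariant
subspaces were observed by Banasiak \cite{B11}.  They reappear at the end of
\cite[Section~3]{KLL}, after the semigroup has been obtained by perturbation.
The matrix estimate is the logarithmic norm bound of Dahlquist and Lozinski\u{\i}
(see \cite{So}, and \cite[Lemma~6.1]{Mu} for an $\ell^\infty$ version), and testing
analyticity by rotating the generator is familiar from \cite[Theorem~II.4.6]{EN}.
Our contribution is to apply this bound to the truncations in complex time,
so that one construction gives both generation and analyticity.

Section~\ref{sec:prelim} contains the matrix estimate.
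The semigroup is built in Section~\ref{sec:semigroup}, and the main result,
Theorem~\ref{thm:main}, follows in Section~\ref{sec:analytic}.
In Section~\ref{sec:asymptotic} we read off the long-term behaviour from the same
construction.  No result of \cite{KLL} is used in any proof.

\section{Preliminaries}\label{sec:prelim}

A $C_0$-semigroup $(S(t))_{t\ge0}$ on $\ell^1_w$ is \emph{substochastic} if it consists
of positive contractions, and \emph{stochastic} if it also preserves the norm of every
$f\ge0$.  It is \emph{analytic of angle} $\theta\in(0,\pi/2]$ if it extends to a
holomorphic family of bounded operators on
\[
  \Sigma_\theta\coloneqq\{z\in\CC\setminus\{0\}:|\arg z|<\theta\}
\]
that obeys the semigroup law and is strongly continuous at $0$ in each smaller sector.

Two textbook facts are needed.  First, the generator $G$ of a $C_0$-semigroup of
contractions is closed, and $I-G$ has the bounded inverse
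\begin{equation}\label{laplace}
  (I-G)^{-1}g=\int_0^\infty e^{-t}S(t)g\,\rd t;
\end{equation}
see \cite[Theorems~II.1.4 and II.1.10]{EN}.
Second, a uniform limit of holomorphic functions with values in a Banach space is
holomorphic, and a bounded operator-valued function $S(\cdot)$ is holomorphic
if $S(\cdot)f$ is holomorphic for every $f$; see \cite[Appendix~A]{ABHN}.

For completeness we prove the logarithmic norm bound.
The operator norm induced by $\|\cdot\|_w$ is denoted by $\|\cdot\|$.

\begin{lemma}\label{lem:matrix}
Let $H=(h_{n,j})$ be a complex $N\times N$ matrix, and let $\mu\in\mathbb R$ satisfy
\[
  \real h_{j,j}+\frac1{w_j}\sum_{n\ne j}w_n|h_{n,j}|\le\mu, \qquad j=1,\ldots,N.
\]
Then $\|e^H\|\le e^\mu$.  If $H$ is real and its off-diagonal entries are non-negative,
then all entries of $e^H$ are non-negative.
\end{lemma}

\begin{proof}
The norm of a matrix $(t_{n,j})$ is its largest weighted column sum,
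$\max_j w_j^{-1}\sum_nw_n|t_{n,j}|$.
Since $|1+h/k|=1+(\real h)/k+O(k^{-2})$ as $k\to\infty$ for each $h\in\CC$, we have
$\|I+H/k\|\le1+\mu/k+O(k^{-2})$.  Under the additional hypothesis, $I+H/k$ has
non-negative entries for large $k$.
Both claims now follow from $e^H=\lim_{k\to\infty}(I+H/k)^k$.
\end{proof}

\section{The fragmentation semigroup}\label{sec:semigroup}

We work with the weights of \cite[Assumption~3.2]{KLL}, except that
$w_n\ge n$ is not required.

\begin{assumption}\label{ass:weight}
The weight $w$ and the constant $\kappa\in(0,1]$ satisfy
\begin{equation}\label{weight}
  \sum_{n=1}^{j-1}w_nb_{n,j}\le\kappa w_j, \qquad j\ge2.
\end{equation}
\end{assumption}

Under this assumption, a change in the order of summation gives
\begin{equation}\label{relbound}
  \|Bf\|_w\le\sum_{j=2}^\infty a_j|f_j|\sum_{n=1}^{j-1}w_nb_{n,j}
  \le\kappa\|Af\|_w, \qquad f\in\cD(A),
\end{equation}
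so that $\cD(A+B)=\cD(A)$.

Let $e_1,e_2,\ldots$ be the unit sequences, and put $E_N=\spn\{e_1,\ldots,e_N\}$ and
$P_Nf=\sum_{n=1}^Nf_ne_n$.  Then $P_Nf\to f$ for every $f\in\ell^1_w$.  Because
\begin{equation}\label{column}
  (A+B)e_j=a_j\biggl(-e_j+\sum_{n=1}^{j-1}b_{n,j}e_n\biggr),
\end{equation}
the operator $A+B$ maps $E_N$ into itself.  Its restriction to $E_N$ is an upper
triangular matrix $G_N$, which does not depend on $w$.  Finally, set
\[
  a_0\coloneqq\inf_{n\ge1}a_n \qquad\text{and}\qquad
  K_\kappa\coloneqq\{z\in\CC:\real z\ge\kappa|z|\}.
\]
The set $K_\kappa$ is closed under addition.  It equals $[0,\infty)$ if $\kappa=1$,
and it is the closure of $\Sigma_{\arccos\kappa}$ if $\kappa<1$.

\begin{proposition}\label{prop:construct}
Under Assumption~\ref{ass:weight} there are operators $S(z)$, $z\in K_\kappa$,
on $\ell^1_w$ such that $S(z)=e^{zG_N}$ on each $E_N$ and
\begin{equation}\label{bound}
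  \|S(z)\|\le e^{-a_0(\real z-\kappa|z|)}\le1.
\end{equation}
They satisfy $S(0)=I$ and $S(z+z')=S(z)S(z')$, and, for every $f\in\ell^1_w$,
\begin{equation}\label{uniform}
  S(z)f=\lim_{N\to\infty}e^{zG_N}P_Nf \qquad\text{uniformly for } z\in K_\kappa.
\end{equation}
\end{proposition}

\begin{proof}
Let $z\in K_\kappa$.  For $H=zG_N$, the quantity to be estimated in
Lemma~\ref{lem:matrix} is
\begin{equation}\label{key}
  -a_j\real z+\frac{|z|a_j}{w_j}\sum_{n=1}^{j-1}w_nb_{n,j}
  \le-a_j(\real z-\kappa|z|)\le-a_0(\real z-\kappa|z|).
\end{equation}
Hence $e^{zG_N}$ obeys the bound in \eqref{bound} for every $N$.
As $G_{N+1}$ extends $G_N$, the exponential $e^{zG_{N+1}}$ extends $e^{zG_N}$.
These exponentials therefore define a single operator on the dense subspace
$\bigcup_NE_N$, and we let $S(z)$ be its continuous extension.
The bound and the semigroup law carry over by density, and \eqref{uniform} holds since
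\[
  \|S(z)f-e^{zG_N}P_Nf\|_w=\|S(z)(f-P_Nf)\|_w\le\|f-P_Nf\|_w. \qedhere
\]
\end{proof}

Restricting to real times, we obtain \cite[Theorem~3.4]{KLL}.

\begin{theorem}\label{thm:generation}
Under Assumption~\ref{ass:weight} the following statements hold.
\begin{enumerate}
\item[\textup{(i)}]
$(S(t))_{t\ge0}$ is a substochastic $C_0$-semigroup on $\ell^1_w$ with generator
$G=\overline{A+B}$.
\item[\textup{(ii)}]
If $0\le c_1\le c_2\le\cdots$ and $\widetilde w_n=(1+c_n)w_n$, then each $S(t)$
leaves $\ell^1_{\widetilde w}$ invariant.
\item[\textup{(iii)}]
If \eqref{conserve} holds and $w_n\ge n$ for all $n$, then $M_1(S(t)f)=M_1(f)$ for all
$f\in\ell^1_w$ and $t\ge0$.  In particular, the semigroup is then stochastic
if $w_n=n$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The functions $t\mapsto e^{tG_N}P_Nf$ are continuous and, by Lemma~\ref{lem:matrix},
non-negative when $f\ge0$.  By \eqref{uniform}, the same is true of $t\mapsto S(t)f$.
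Thus $(S(t))_{t\ge0}$ is a substochastic $C_0$-semigroup.
Differentiating $e^{tG_N}$ at $t=0$ shows that its generator $G$ agrees with $A+B$
on each $E_N$.

If $f\in\cD(A)$, then $AP_Nf=P_NAf\to Af$, and so $GP_Nf\to(A+B)f$ by \eqref{relbound}.
Since $G$ is closed, this gives $\overline{A+B}\subseteq G$.
Conversely, let $f\in\cD(G)$ and $g=(I-G)f$.  By \eqref{laplace}, the vector
$f^{(N)}=(I-G)^{-1}P_Ng$ lies in $E_N$.  Moreover, $f^{(N)}\to f$ and
$(A+B)f^{(N)}=f^{(N)}-P_Ng\to f-g=Gf$.  Hence $G\subseteq\overline{A+B}$.

(ii) Since $(c_n)$ is non-decreasing, $\widetilde w$ also satisfies \eqref{weight}.
For $f\in\ell^1_{\widetilde w}$, the sequence $e^{tG_N}P_Nf$ therefore converges in
$\ell^1_{\widetilde w}$ as well as in $\ell^1_w$, and the two limits agree coordinatewise.

(iii) By \eqref{column} and \eqref{conserve}, $M_1\circ G_N=0$.
Thus $M_1(e^{tG_N}P_Nf)=M_1(P_Nf)$, and we let $N\to\infty$.
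\end{proof}

\begin{remark}
The matrices $e^{tG_N}$ are real, so the theorem and its proof apply unchanged to the
real spaces used in \cite[Section~3]{KLL}.
The invariant subspaces considered there are those in (ii) with $c_n\ge a_n$.
For these, $\ell^1_{\widetilde w}\subseteq\cD(A)$, and so $u(t)=S(t)\mathring u$
solves $u'=Au+Bu$, with no closure, whenever $\mathring u\in\ell^1_{\widetilde w}$.
\end{remark}

\section{Analyticity of the semigroup}\label{sec:analytic}

When $\kappa<1$, the set $K_\kappa$ has interior points, and
Proposition~\ref{prop:construct} yields \cite[Theorem~5.2]{KLL} with an explicit angle.

\begin{theorem}\label{thm:analytic}
If Assumption~\ref{ass:weight} holds with $\kappa<1$, then $A+B$, with domain $\cD(A)$,
generates a substochastic $C_0$-semigroup on $\ell^1_w$ that is analytic of angle
$\arccos\kappa$ and contractive on the whole sector.
\end{theorem}

\begin{proof}
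By \eqref{relbound},
\[
  (1-\kappa)\|Af\|_w\le\|(A+B)f\|_w\le(1+\kappa)\|Af\|_w, \qquad f\in\cD(A).
\]
So $A+B$ and the closed multiplication operator $A$ have equivalent graph norms.
Hence $A+B$ is closed, and $G=A+B$ in Theorem~\ref{thm:generation}.
By \eqref{uniform}, each function $z\mapsto S(z)f$ is a uniform limit on $K_\kappa$ of
entire functions.  It is therefore continuous on $K_\kappa$ and holomorphic on
$\Sigma_{\arccos\kappa}$.  The semigroup law and contractivity are part of
Proposition~\ref{prop:construct}.
\end{proof}

To reach the main theorem, \cite[Theorem~5.5]{KLL}, it remains to choose the weight.
This step is elementary, and we use the same choices as \cite{KLL}.

\begin{theorem}\label{thm:main}
For all coefficients that satisfy Assumption~\ref{ass:coeff} and every $\kappa\in(0,1)$,
there is a weight with $w_n\ge n$, $n\in\NN$, for which \eqref{weight} holds.
On the corresponding space $\ell^1_w$, the operator $A+B$ generates a substochastic
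$C_0$-semigroup that is analytic of angle $\arccos\kappa$.
Under \eqref{nogain}, one may take $w_n=r^n$ and $\kappa=2/r$ for any $r>2$.
\end{theorem}

\begin{proof}
The recursion $w_1=1$, $w_j=j+\kappa^{-1}\sum_{n=1}^{j-1}w_nb_{n,j}$ defines a weight
of the required kind.
Now assume \eqref{nogain} and let $r>2$, so that $r^n\ge n$.
The numbers $q_n=r^n/n$ satisfy $q_n/q_{n+1}=(n+1)/(rn)\le2/r<1$.
Hence $q_n\le(2/r)q_j$ for $n<j$, and
\[
  \sum_{n=1}^{j-1}r^nb_{n,j}=\sum_{n=1}^{j-1}q_n\,nb_{n,j}
  \le\frac2r\,q_j\,j=\frac2r\,r^j.
\]
In both cases Theorem~\ref{thm:analytic} applies.
\end{proof}

The next example shows that the angle in Theorem~\ref{thm:analytic} cannot be increased,
even if contractivity is given up.

\begin{example}
Fix $\kappa\in(0,1)$.  Let $w_n=n$, $a_n=n-1$ and $b_{j-1,j}=\kappa j/(j-1)$ for $j\ge2$,
with all other $b_{n,j}$ equal to zero.  Then \eqref{weight} holds with equality.
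Identify the unit vector $e_{m+1}/(m+1)$ with the monomial $x^m$, $m\ge0$.
By \eqref{column}, $G_N$ becomes $(\kappa-x)\frac{\rd}{\rd x}$, and so, for $m<N$,
\[
  e^{zG_N}x^m=\bigl(e^{-z}x+\kappa(1-e^{-z})\bigr)^m, \qquad
  \|e^{zG_N}x^m\|_w=\bigl(|e^{-z}|+\kappa|1-e^{-z}|\bigr)^m.
\]
For $z=\rho e^{i\varphi}$ the last bracket equals $1+\rho(\kappa-\cos\varphi)+O(\rho^2)$.
If $\cos\varphi<\kappa$ and $\rho>0$ is small, these norms are unbounded in $m$.
By the identity theorem, an analytic extension of the semigroup to a sector larger than
$\Sigma_{\arccos\kappa}$ would agree with $e^{zG_N}$ on each $E_N$.
No such extension by bounded operators can therefore exist.
\end{example}

\section{Asymptotic behaviour}\label{sec:asymptotic}

The convergence in \eqref{uniform} is uniform on the whole half-line $t\ge0$,
so it also controls the limit $t\to\infty$.
This gives short proofs of \cite[Theorems~6.1 and 6.4]{KLL}.
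As in that paper, we treat decay to zero first and then remove the monomers.

\begin{theorem}\label{thm:decay}
Under Assumption~\ref{ass:weight}, $S(t)f\to0$ as $t\to\infty$ for all $f\in\ell^1_w$
if and only if $a_n>0$ for all $n$.  Moreover,
\[
  e^{-a_0t}\le\|S(t)\|\le e^{-(1-\kappa)a_0t}, \qquad t\ge0,
\]
and for each $\alpha>a_0$ there is an $f\in\ell^1_w$ with
$e^{\alpha t}\|S(t)f\|_w\to\infty$.
\end{theorem}

\begin{proof}
The eigenvalues of $G_N$ are $-a_1,\ldots,-a_N$.  If every $a_n$ is positive, then
$e^{tG_N}\to0$ for each $N$, and $S(t)f\to0$ by \eqref{uniform}.
The upper bound is \eqref{bound}.  By triangularity, the $n$th coordinate of $S(t)e_n$
is $e^{-a_nt}$.  Thus $\|S(t)e_n\|_w\ge e^{-a_nt}\|e_n\|_w$ for all $n$,
which gives the remaining assertions.
\end{proof}

\begin{theorem}\label{thm:monomer}
Suppose that Assumption~\ref{ass:weight} and \eqref{conserve} are satisfied and that
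$w_n\ge n$ for all $n$.  Put $\widehat a_0=\inf_{n\ge2}a_n$.
Then $S(t)f\to M_1(f)e_1$ as $t\to\infty$ for all $f\in\ell^1_w$ if and only if
$a_n>0$ for all $n\ge2$.  Moreover,
\[
  \|S(t)f-M_1(f)e_1\|_w\le(w_1+1)e^{-(1-\kappa)\widehat a_0t}\|f\|_w,
  \qquad f\in\ell^1_w,\ t\ge0,
\]
and for each $\alpha>\widehat a_0$ there is an $f\in\ell^1_w$ with
$e^{\alpha t}\|S(t)f-M_1(f)e_1\|_w\to\infty$.
\end{theorem}

\begin{proof}
For a sequence $f$ write $\widehat f=(f_2,f_3,\ldots)$.
The coefficients $a_{n+1}$, $b_{n+1,j+1}$ and the weight $\widehat w$ satisfy
Assumptions~\ref{ass:coeff} and \ref{ass:weight} with the same $\kappa$.
Let $(\widehat S(t))_{t\ge0}$ be the associated semigroup, and let $u=S(t)f$.
For an upper triangular matrix, deleting the first row and column commutes with
exponentiation, so \eqref{uniform} gives $\widehat u=\widehat S(t)\widehat f$.
By Theorem~\ref{thm:generation}\,(iii),
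\[
  |u_1-M_1(f)|=\biggl|\sum_{n=2}^\infty nu_n\biggr|\le\|\widehat u\|_{\widehat w},
\]
and consequently
\[
  \|\widehat S(t)\widehat f\|_{\widehat w}\le\|S(t)f-M_1(f)e_1\|_w
  \le(w_1+1)\|\widehat S(t)\widehat f\|_{\widehat w}.
\]
All claims follow on applying Theorem~\ref{thm:decay} to $(\widehat S(t))_{t\ge0}$.
\end{proof}

\end{document}
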